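\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}
\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\UU{\mathcal U}
\def\BD{{\rm BD}}
\def\ol{\overline}
\title[Stability of non-trivial 3-wise intersecting families]
{A short proof of the stability of non-trivial 3-wise intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A family of subsets of an $n$-element set is non-trivial $3$-wise intersecting if every three members share a point but no point lies in all members. Tokushige showed that for $\frac13\leq p\leq\frac12$ the Brace--Daykin family has the largest $p$-measure among such families. His main theorem is a stability result for shifted families, proved by linear programming. We prove it, with the best possible constant, by a short induction on $n$. We also remove the assumption of shiftedness, and find the maximum $p$-measure of non-trivial $r$-wise intersecting families for all $r$ and all $p\leq\frac12$. This confirms two conjectures of Tokushige.
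\end{abstract}
\maketitle

\section{Introduction}
We give an elementary proof of Tokushige's stability theorem for non-trivial $3$-wise intersecting families. We first fix the notation.

Write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$. A family $\FF\subset 2^{[n]}$ is \emph{$r$-wise intersecting} if any $r$ of its members, not necessarily distinct, have a common element. It is \emph{non-trivial} if no element lies in all its members. Both conditions together force $n\geq r+1$. The family is \emph{shifted} if $(F\setminus\{j\})\cup\{i\}\in\FF$ whenever $F\in\FF$, $i<j$, $j\in F$ and $i\notin F$.

Let $0<p<1$ and $q=1-p$. The measure of a family $\FF$ on a ground set $X$ is
\[
\mu_p(\FF):=\sum_{F\in\FF}p^{|F|}q^{|X|-|F|}.
\]
The ground set is $[n]$ unless another is named when the family is introduced. Let $M_r(n,p)$ be the largest measure of a non-trivial $r$-wise intersecting family on $[n]$, and let $M_r(p)=\lim_{n\to\infty}M_r(n,p)$. The basic example is
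\[
\BD_r(n):=\{F\subset[n]:|F\cap[r+1]|\geq r\}.
\]
A \emph{copy} of this family is its image under a permutation of $[n]$.

\begin{thm}[Brace and Daykin \cite{BD}]\label{thm:BD}
For $n>r\geq 2$ we have $M_r(n,\frac12)=\mu_{\frac12}(\BD_r(n))$.
\end{thm}
\noindent
Frankl \cite{F91,F19} extended this result to $r$-wise $t$-intersecting families, again for $p=\frac12$. For $r=3$ Tokushige treated all $p$.

\begin{thm}[{Tokushige \cite[Theorems 3 and 4]{T}}]\label{thm:M3}
If $\frac13\leq p\leq\frac12$ and $n\geq4$, then $M_3(n,p)=4p^3q+p^4$, and only the copies of $\BD_3(n)$ attain this value. Outside this interval, $M_3(p)$ equals $p^2$ for $p<\frac13$, $p$ for $\frac12<p\leq\frac23$, and $1$ for $p>\frac23$.
\end{thm}
\noindent
The hard range is $\frac25\leq p\leq\frac12$. It is handled by the main theorem of \cite{T}, which is also applied to uniform families in \cite{Tu}.

\begin{thm}[{Tokushige \cite[Theorem 6]{T}}]\label{thm:T}
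For $\frac25\leq p\leq\frac12$, every shifted non-trivial $3$-wise intersecting family $\FF\subset2^{[n]}$ with $\FF\not\subset\BD_3(n)$ satisfies $\mu_p(\FF)<\mu_p(\BD_3(n))-0.0018$.
\end{thm}
\noindent
The proof in \cite{T} uses the complete intersection theorem \cite{AK}, a theorem on cross intersecting families from \cite{GMPS}, and random walk estimates. These supply the constraints of eight linear programs depending on $p$, whose dual values are then estimated, in part numerically. Our proof needs none of these tools, and it gives the exact bound.

To state the bound, let $1\leq k\leq n-r$ and consider the family of Hilton--Milner type (cf.~\cite{HM} and \cite[Section 6]{T})
\begin{align*}
\HH_r(n,k):={}&\{F\subset[n]:[r-1]\subset F,\ F\cap[r,r+k]\neq\emptyset\}\\
&\cup\{F\subset[n]:|[r-1]\setminus F|=1,\ [r,r+k]\subset F\}.
\end{align*}
It is shifted and non-trivial. It is $r$-wise intersecting: if $r$ members have no common element in $[r-1]$, then $r-1$ of them contain $[r,r+k]$, and the last one meets $[r,r+k]$. Its measure is
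\[
h_r(k):=p^{r-1}+p^{r-1}q\big((r-1)p^k-q^k\big).
\]
Note that $\HH_r(n,1)=\BD_r(n)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $0<p\leq\frac12$. If $\FF\subset2^{[n]}$ is shifted, non-trivial $3$-wise intersecting, and not contained in $\BD_3(n)$, then $n\geq5$ and
\begin{align}\label{eq:main}
\mu_p(\FF)\leq\max\{h_3(k):2\leq k\leq n-3\}.
\end{align}
In particular, for $\frac13\leq p\leq\frac12$ we have
\begin{align}\label{eq:gap}
\mu_p(\FF)\leq\mu_p(\BD_3(n))-\delta(p),\quad\text{where }\delta(p):=p^2q\min\{pq,\,3p-1\}.
\end{align}
\end{thm}
\noindent
For $\frac25\leq p\leq\frac12$ the functions $p^2q$, $pq$ and $3p-1$ are increasing, so $\delta(p)\geq\delta(\frac25)=0.0192$. Thus Theorem~\ref{thm:main} implies Theorem~\ref{thm:T}.

If $k\geq2$, then $\HH_3(n,k)$ contains the complement of every pair in $[3,n]$, so it lies in no copy of $\BD_3(n)$. Hence \eqref{eq:main} is sharp for every $n\geq5$. Taking $k=2$ or $k\to\infty$ shows that $\delta(p)$ cannot be increased in \eqref{eq:gap}.

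The method gives two further results. The first confirms Conjecture~1 of \cite{T}.

\begin{thm}\label{thm:general}
The conclusions of Theorem~\ref{thm:main} hold for every non-trivial $3$-wise intersecting family $\FF\subset2^{[n]}$, shifted or not, which is contained in no copy of $\BD_3(n)$.
\end{thm}

The second contains Theorem~\ref{thm:BD} and confirms Conjecture~2 of \cite{T}. Its case $r=2$ is known; see Kalimulina \cite{K} for an elementary proof and earlier references.

\begin{thm}\label{thm:r}
Let $n>r\geq1$ and $0<p\leq\frac12$. Then
\[
M_r(n,p)=\max\{h_r(k):1\leq k\leq n-r\}.
\]
In particular, for $r\geq2$ we have $M_r(p)=p^{r-1}$ if $p\leq\frac1r$, and $M_r(n,p)=\mu_p(\BD_r(n))$ if $\frac1r\leq p\leq\frac12$.
\end{thm}

The idea of the proof of Theorem~\ref{thm:main} is to delete the vertex $n$. Call a member of $\FF$ critical if it contains $n$ and leaves $\FF$ when $n$ is removed. We split the critical sets into two classes according to whether they contain the vertex $1$. We may remove $n$ from all the sets in either class, provided that we discard the other class. If we keep the heavier class, the measure does not drop. The hypotheses of the theorem survive this step unless $[n]\setminus\{1\}$ or $[n]\setminus\{3,4\}$ is critical, and in those two cases the measure can be bounded directly.

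Discarding some critical sets in order to shrink the others is the idea behind the generating set method of Ahlswede and Khachatrian \cite{AK}, its weighted form due to Filmus \cite{Fil}, and the necessary intersection points of Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS}. In those works the critical sets are grouped mainly by size or by the family they belong to. Grouping them by a single vertex is what keeps our argument short. The use of cross intersecting subfamilies, obtained by fixing the trace on a few vertices, follows \cite{T}.

Section~\ref{sec:prelim} contains the lemmas. In Section~\ref{sec:deduce} we derive Theorems~\ref{thm:M3} and~\ref{thm:general} from Theorems~\ref{thm:main} and~\ref{thm:r}; a reader interested only in Theorem~\ref{thm:main} may skip that section. We prove Theorem~\ref{thm:r} in Section~\ref{sec:r} and Theorem~\ref{thm:main} in Section~\ref{sec:main}, and close with some remarks.

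\section{Preliminaries}\label{sec:prelim}
Throughout this section $0<p\leq\frac12$. For $X\subset[n]$ let $\ol X=[n]\setminus X$. We omit braces under the bar, so that $\ol{3,4}=[n]\setminus\{3,4\}$.

\subsection{Shifting}
A family is an \emph{up-set} if it is closed under taking supersets. Adding all supersets of members to a family does not decrease its measure, and preserves each of the properties of being shifted, non-trivial, and $r$-wise intersecting. An up-set is non-trivial if and only if it contains $\ol i$ for every $i\in[n]$.

For $i<j$ the shift $\sigma_{i,j}(\FF)$ is defined as follows. For $X\subset\ol{i,j}$, it contains $X\cup\{i\}$ if and only if $\FF$ contains at least one of $X\cup\{i\}$ and $X\cup\{j\}$, and it contains $X\cup\{j\}$ if and only if $\FF$ contains both. It agrees with $\FF$ on all other sets.

We use the following standard facts, see \cite{F87}. A shift preserves the measure, and the properties of being an up-set and of being $r$-wise intersecting. Finitely many shifts turn any family into a shifted one. A shifted subfamily of $\FF$ is also a subfamily of $\sigma_{i,j}(\FF)$; in particular a non-trivial up-set stays non-trivial. Finally, a shifted up-set $\FF$ has the following property, which is immediate from the definitions.
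\begin{itemize}
\item[$(*)$] If some member of $\FF$ omits $a_1<\cdots<a_s$, and $b_1<\cdots<b_s\leq n$ satisfy $a_i\leq b_i$ for all $i$, then $\ol{b_1,\ldots,b_s}\in\FF$.
\end{itemize}
In particular a shifted up-set is non-trivial if and only if it contains $\ol1$.

\subsection{Deleting a vertex}
The first lemma is the key step.

\begin{lemma}\label{la:last}
Let $n,r\geq2$, and let $\FF$ be a shifted $r$-wise intersecting up-set on $[n]$. Then there is a shifted $r$-wise intersecting up-set $\FF'$ on $[n-1]$ such that $\FF\cap2^{[n-1]}\subset\FF'$ and $\mu_p(\FF)\leq\mu_p(\FF')$.
\end{lemma}
\begin{proof}
On the ground set $[n-1]$ define
\[
\AA=\FF\cap2^{[n-1]},\qquad
\BB=\{B\subset[n-1]:B\notin\FF,\ B\cup\{n\}\in\FF\}.
\]
Since $\FF$ is an up-set, $\mu_p(\FF)=\mu_p(\AA)+p\,\mu_p(\BB)$. Let $\BB_1$ consist of the members of $\BB$ containing $1$, and let $\BB_0=\BB\setminus\BB_1$.

We show that $\AA\cup\BB_i$ is $r$-wise intersecting for $i=0,1$. Let $G_1,\ldots,G_r$ be members of this family. Then $G_j\cup\{n\}\in\FF$ for all $j$. If all $G_j$ are in $\BB_1$, they share the vertex $1$. If one of them, say $G_1$, is in $\AA$, put $F=G_1$. If all are in $\BB_0$, put $F=G_1\cup\{1\}$, which is obtained from $G_1\cup\{n\}$ by replacing $n$ with $1$. In the last two cases $F\in\FF$, and
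\[
G_1\cap\cdots\cap G_r=F\cap(G_2\cup\{n\})\cap\cdots\cap(G_r\cup\{n\})\neq\emptyset.
\]

Choose $i$ with $\mu_p(\BB_i)\geq\frac12\mu_p(\BB)\geq p\,\mu_p(\BB)$. Then $\mu_p(\AA\cup\BB_i)\geq\mu_p(\FF)$. Add all supersets in $[n-1]$ to $\AA\cup\BB_i$, and apply shifts until the family is shifted. The result $\FF'$ contains $\AA$, because $\AA$ is shifted.
\end{proof}

If $\ol{1,n}\in\FF$, then $\FF'$ contains $[n-1]\setminus\{1\}$ and so is non-trivial. Otherwise we delete the vertex $1$ instead.

\begin{lemma}\label{la:first}
Let $r\geq2$, and let $\FF$ be a shifted non-trivial $r$-wise intersecting up-set on $[n]$ with $\ol{1,n}\notin\FF$. Then there is a non-trivial $(r-1)$-wise intersecting family $\GG$ on $[2,n]$ such that $\mu_p(\FF)=p\,\mu_p(\GG)+qp^{n-1}$.
\end{lemma}
\begin{proof}
Let $\GG=\{F\setminus\{1\}:1\in F\in\FF\}$. By $(*)$ the only member of $\FF$ omitting $1$ is $[2,n]$, which gives the formula. The family $\GG$ is $(r-1)$-wise intersecting because $[2,n]\in\FF$, and non-trivial because $\ol i\in\FF$ for all $i\geq2$.
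\end{proof}

\subsection{Two inequalities}
Families $\AA$ and $\BB$ are \emph{cross intersecting} if $A\cap B\neq\emptyset$ for all $A\in\AA$ and $B\in\BB$. The next fact is well known.

\begin{lemma}\label{la:cross}
Cross intersecting families $\AA,\BB$ on a common ground set satisfy $\mu_p(\AA)+\mu_p(\BB)\leq1$.
\end{lemma}
\begin{proof}
Put each vertex independently into $A$, into $B$, or into neither, with probabilities $p$, $p$, $1-2p$. The events $A\in\AA$ and $B\in\BB$ have probabilities $\mu_p(\AA)$ and $\mu_p(\BB)$, and they exclude each other since $A\cap B=\emptyset$.
\end{proof}

From the definition of $h_r(k)$ and $p+q=1$ we have
\begin{gather}
h_r(k)=p\,h_{r-1}(k)+qp^{k+r-1},\label{eq:rec}\\
h_2(1)=h_2(2),\qquad h_3(1)-h_3(2)=p^3q^2,\label{eq:small}\\
h_r(1)-p^{r-1}=p^{r-1}q(rp-1).\label{eq:one}
\end{gather}

\begin{lemma}\label{la:h}
If $k\geq l\geq1$ then $h_r(k)\leq\max\{h_r(l),p^{r-1}\}$. If $\frac13\leq p\leq\frac12$ and $k\geq2$, then $h_3(k)\leq h_3(1)-\delta(p)$ and $h_3(k)<h_3(1)$.
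\end{lemma}
\begin{proof}
Let $\phi(k)=(r-1)p^k-q^k$. Then $\phi(k+1)=p\,\phi(k)-(q-p)q^k\leq p\,\phi(k)$. So $\phi(k)\leq p^{k-l}\phi(l)\leq\max\{\phi(l),0\}$, which is the first assertion. The second is the case $r=3$, $l=2$, by \eqref{eq:small} and \eqref{eq:one}. For the third, note that $\delta(p)>0$ if $p>\frac13$, while $\phi(k)=(2-2^k)/3^k<0=\phi(1)$ if $p=\frac13$.
\end{proof}
\noindent
Since $h_3(1)=\mu_p(\BD_3(n))$, it follows that \eqref{eq:main} implies \eqref{eq:gap}.

\section{Proof of Theorem~\ref{thm:M3} and Theorem~\ref{thm:general}}\label{sec:deduce}
Here we assume Theorems~\ref{thm:main} and~\ref{thm:r}, whose proofs do not depend on this section.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $\FF$ is an up-set. Apply shifts until the family is shifted. If the result is not contained in $\BD_3(n)$, then Theorem~\ref{thm:main} applies. Otherwise, replacing $\FF$ with one of the intermediate families, we may assume that $\FF$ lies in no copy of $\BD_3(n)$ but $\sigma_{i,j}(\FF)$ does.

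Call distinct vertices $x,y$ \emph{adjacent} in an up-set if $\ol{x,y}$ belongs to it. An up-set lies in a copy of $\BD_3(n)$ if and only if some four vertices are pairwise non-adjacent. A vertex $x\notin\{i,j\}$ is adjacent to $j$ in $\sigma_{i,j}(\FF)$ if and only if it is adjacent to at least one of $i,j$ in $\FF$. It is adjacent to $i$ in $\sigma_{i,j}(\FF)$ if and only if it is adjacent to both in $\FF$. No other adjacency changes.

Let $T$ be a set of four vertices that are pairwise non-adjacent in $\sigma_{i,j}(\FF)$. Some pair in $T$ is adjacent in $\FF$, and it must have the form $\{u,i\}$ with $u\neq j$. Then $u$ is adjacent to $j$ in $\sigma_{i,j}(\FF)$, so $j\notin T$. Put $S=T\setminus\{i\}$. In $\FF$ the vertices of $S$ are pairwise non-adjacent, and each $x\in S$ has a non-neighbor $f(x)\in\{i,j\}$. Since $S\cup\{j\}$ contains a pair adjacent in $\FF$, some $v\in S$ is adjacent to $j$. Thus $f(u)=j$ and $f(v)=i$, and we can write $S=\{u,v,w\}$. We now have $n\geq5$ and
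\[
\FF\subset\UU:=\{F:S\subset F\}\cup\bigcup_{x\in S}\{F:S\setminus F=\{x\},\ f(x)\in F\},
\]
where $\mu_p(\UU)=p^3+3p^3q=h_3(1)$.

Let $W=S\cup\{i,j\}$. On the ground set $\ol W$ define
\[
\AA=\{X:\{v,w,j\}\cup X\in\FF\},\qquad
\BB=\{X:\{u,w,i\}\cup X\in\FF\}.
\]
These families are cross intersecting because $\ol w\in\FF$. All sets whose trace on $W$ is $\{v,w,j\}$ or $\{u,w,i\}$ belong to $\UU$. So Lemma~\ref{la:cross} gives
\[
\mu_p(\UU\setminus\FF)\geq p^3q^2\big(2-\mu_p(\AA)-\mu_p(\BB)\big)\geq p^3q^2.
\]
By \eqref{eq:small} we get $\mu_p(\FF)\leq h_3(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M3}]
Let $\frac13\leq p\leq\frac12$. By Theorem~\ref{thm:general} and Lemma~\ref{la:h}, a non-trivial $3$-wise intersecting family of measure at least $h_3(1)=4p^3q+p^4$ is contained in a copy of $\BD_3(n)$, and hence equals that copy. The case $p<\frac13$ is part of Theorem~\ref{thm:r}.

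For $p>\frac12$ we recall the short argument of \cite{T}. By \cite{FT}, every $3$-wise intersecting family has measure at most $p$ if $p\leq\frac23$. For $n\geq4$ the families
\[
\{F:1\in F,\ |F\cap[2,n]|\geq n/2\}\cup\{[2,n]\}\quad\text{and}\quad\{F:|F|>2n/3\}
\]
are non-trivial $3$-wise intersecting. By the law of large numbers, the measure of the first tends to $p$ if $p>\frac12$, and that of the second tends to $1$ if $p>\frac23$.
\end{proof}

\section{Proof of Theorem~\ref{thm:r}}\label{sec:r}
The families $\HH_r(n,k)$ give the lower bound. For the upper bound we use induction on $n$, for all $r$ at once. Let $\FF\subset2^{[n]}$ be non-trivial $r$-wise intersecting. If $r=1$, which covers the initial case $n=2$, then $\emptyset\notin\FF$ and $\mu_p(\FF)\leq1-q^n=h_1(n-1)$.

Let $r\geq2$. We may assume that $\FF$ is a shifted up-set. If $\ol{1,n}\in\FF$, then the family $\FF'$ from Lemma~\ref{la:last} is non-trivial, and we apply the induction hypothesis to it. If $\ol{1,n}\notin\FF$, we apply the induction hypothesis to the family $\GG$ from Lemma~\ref{la:first}. This gives some $1\leq k\leq n-r$ with
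\[
\mu_p(\FF)\leq p\,h_{r-1}(k)+qp^{n-1}\leq p\,h_{r-1}(k)+qp^{k+r-1}=h_r(k),
\]
by \eqref{eq:rec}. This proves the formula. The last sentence of the theorem follows from Lemma~\ref{la:h} with $l=1$, from \eqref{eq:one}, and from $\lim_{k\to\infty}h_r(k)=p^{r-1}$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We may assume that $\FF$ is a shifted up-set. Some member of $\FF$ omits two elements of $[4]$, so $\ol{3,4}\in\FF$ by $(*)$. Since $\ol1\cap\ol2\cap\ol{3,4}\neq\emptyset$, we have $n\geq5$. We prove \eqref{eq:main} by induction on $n$; for $n=4$ there is no such family. There are three cases.

\subsection{Case $\ol{1,n}\in\FF$ and $\ol{3,4,n}\in\FF$}\label{case1}
The family $\FF'$ from Lemma~\ref{la:last} contains $[n-1]\setminus\{1\}$ and $[n-1]\setminus\{3,4\}$. So it is non-trivial and is not contained in $\BD_3(n-1)$. The induction hypothesis for $\FF'$ gives \eqref{eq:main}.

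\subsection{Case $\ol{1,n}\notin\FF$}\label{case2}
By Lemma~\ref{la:first} and Theorem~\ref{thm:r} with $r=2$, we have $\mu_p(\FF)\leq p\,h_2(k)+qp^{n-1}$ for some $1\leq k\leq n-3$. As $h_2(1)=h_2(2)$ and $n\geq5$, we may take $k\geq2$. Since $n-1\geq k+2$, it follows from \eqref{eq:rec} that $\mu_p(\FF)\leq h_3(k)$.

\subsection{Case $\ol{1,n}\in\FF$ and $\ol{3,4,n}\notin\FF$}\label{case3}
Here $n\geq6$, because $\ol{1,n}\cap\ol2\cap\ol{3,4}\neq\emptyset$. We compare $\FF$ with $\BD_3(n)$ directly. Let $E$ be the set of pairs $e\subset[4]$ with $\ol e\in\FF$; thus $\{3,4\}\in E$. By $(*)$ and $\ol{3,4,n}\notin\FF$, a member of $\FF$ which omits two elements of $[4]$ omits nothing else. Hence
\begin{align}\label{eq:gain}
\mu_p(\FF\setminus\BD_3(n))=|E|\,p^{n-2}q^2.
\end{align}
For $i\in[4]$ define $\GG_i=\{X\subset[5,n]:([4]\setminus\{i\})\cup X\in\FF\}$ on the ground set $[5,n]$, and let $y=\sum_{i=1}^4(1-\mu_p(\GG_i))$. Then
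\begin{align}\label{eq:loss}
\mu_p(\BD_3(n)\setminus\FF)\geq y\,p^3q.
\end{align}

\begin{claim}\label{claim}
We have $y\geq1$ and $|E|\,p^{n-2}q^2\leq y\,p^4q$.
\end{claim}
\begin{proof}
Let $e\in E$ and $[4]\setminus e=\{i,j\}$. Since $\ol e\in\FF$, the families $\GG_i$ and $\GG_j$ are cross intersecting. By Lemma~\ref{la:cross} the terms $i$ and $j$ contribute at least $1$ to $y$. So $y\geq1$. If $|E|\geq4$, then $E$ contains two disjoint pairs, and $y\geq2$. In either case $|E|\leq3y$.

If $n\geq7$, then $|E|\,p^{n-2}q^2\leq 3pq\cdot y\,p^4q\leq y\,p^4q$. If $n=6$, then $\ol{2,5}\notin\FF$ because $\ol{1,6}\cap\ol{2,5}\cap\ol{3,4}=\emptyset$. By $(*)$ the only pair in $E$ is then $\{3,4\}$, so $|E|=1\leq y$ and the inequality holds again.
\end{proof}

By \eqref{eq:gain}, \eqref{eq:loss}, Claim~\ref{claim} and \eqref{eq:small},
\[
\mu_p(\FF)\leq h_3(1)-y\,p^3q+y\,p^4q=h_3(1)-y\,p^3q^2\leq h_3(2).
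\]
This proves \eqref{eq:main}, and \eqref{eq:gap} follows by Lemma~\ref{la:h}. \qed

\section{Concluding remarks}
\subsection{The original constant}
For Theorem~\ref{thm:T} alone, Theorem~\ref{thm:r} and Lemma~\ref{la:h} can be dispensed with. In Section~\ref{case2} it is enough to use the classical bound $\mu_p(\GG)\leq p$ for $2$-wise intersecting families and $p\leq\frac12$, see \cite{AKa}. For $\frac25\leq p\leq\frac12$ it gives
\[
\mu_p(\FF)\leq p^2+p^4q=h_3(1)-p^2q(3p-1-p^2)\leq h_3(1)-0.00384.
\]
Section~\ref{case3} gives the larger gap $p^3q^2>0.02$, and the induction step in Section~\ref{case1} is unchanged.

\subsection{Stability for $r\geq4$}
Lemmas~\ref{la:last} and~\ref{la:first} hold for every $r\geq 2$, but we have carried out the comparison in Section~\ref{case3} only for $r=3$.
\begin{prob}
For $r\geq4$ and $\frac1r<p\leq\frac12$, find the largest measure of a non-trivial $r$-wise intersecting family on $[n]$ which is contained in no copy of $\BD_r(n)$.
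\end{prob}

\end{document}
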